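# Shorter tickets for powers of polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ticket $T(F)$ of a family $F$ of $r$ pairwise non-proportional polynomials is the set of exponents for which their powers are linearly dependent. Reznick proved that $|T(F)|\le\binom{r-1}2$. We show that $|T(F)|\le\frac5{12}r^2$ for all large $r$, in every degree and any number of variables. We also obtain the bound $9r^{3/2}$ for quadratic forms and $2d^{1/2}r^{3/2}$ for pairwise coprime forms of degree $d$.

## 1. Introduction and definitions

We start from an example which is, in a different form, in [11, §5].

**Example 1.** Let $z_1,\dots,z_r$ be the roots of $z^r+xz+1$, regarded as algebraic functions of $x$. No two are proportional. By Newton's identities, $\sum z_j^\mu=0$ unless $\mu$ lies in the semigroup generated by $r-1$ and $r$. This gives $\binom{r-1}2$ exponents with a linear relation. For $r=4$ the ratios of the roots can be parameterized rationally, and one gets the quadratics of Desboves and Elkies, with exponents $1,2,5$.

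Let $F=\{f_1,\dots,f_r\}$ consist of pairwise non-proportional complex forms of degree $d$. For an integer $\mu\ge1$, put $\delta_\mu=r-\dim\operatorname{span}\{f_j^\mu\}$. The *ticket* of $F$ is $T(F)=\{\mu:\delta_\mu>0\}$.

Reznick [11, Theorem 1] proved that $|T(F)|\le\binom{r-1}2$. For fixed $d\ge2$ he refined this to about $\frac{d-1}{2d}r^2$, and to $\lfloor r^2/4\rfloor-1$ for $d=2$. His count of the roots of a Wronskian applies equally to algebraic functions, where Example 1 makes it sharp. An improvement must therefore use the rationality of the $f_j$.

Most other work concerns the largest exponent. We shall use Green's theorem [3] (see also [4, Corollary 1]):
$$\mu\in T(F)\ \Longrightarrow\ \mu\le r(r-2).\tag{1.1}$$
Molluzzo's examples [9] reach about $r^2/4$, so bounds of this kind cannot give $|T(F)|=o(r^2)$. See [2] and [7] for recent related results. We know of no earlier improvement of Reznick's bound.

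Our method replaces the Wronskian by a much larger matrix of *shifted derivatives* $x^aD^i(f_j^m)$. Such spaces were applied to sums of powers in [6], and the exchange of order for degree in annihilating operators is studied in [1]. Here the exponent is a variable, and we measure how far the rank falls at each element of the ticket.

A few reductions will be made without further comment.

Homogenization does not change a ticket, so arbitrary polynomials are covered. Restriction to a general line preserves non-proportionality, pairwise coprimality and all relations, so we may work with binary forms. We may also cancel a factor common to the whole family.

We dehomogenize so that $f_j\in\mathbb C[x]$ has degree exactly $d$ and every $f_i/f_j$, $i\ne j$, is unramified at $\infty$. Let $S_j$ be the set of zeros of $f_j$, and let $s=\sum|S_j|\le rd$.

For each $\mu\in T(F)$ we fix a relation $\sum_{j\in I}c_jf_j^\mu=0$ with minimal support $I$, and put
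$$h_\mu=d-\deg\gcd(f_j:j\in I)\ge1 .$$

The paper is arranged as follows. Section two proves Reznick's Conjecture 2 and our basic inequality. Section three contains the main result, $|T(F)|\le\frac5{12}r^2$ for large $r$. Section four gives bounds of order $r^{3/2}$ for two classes of families. Section five settles Reznick's Conjecture 1 and records what remains open. In particular, we do not prove a subquadratic bound for all families.

## 2. What does an exponent cost?

Let $m$ be an indeterminate, $\mathbb K$ the algebraic closure of $\mathbb C(m)$, and $D=\partial/\partial x$. For a differential operator $L$, write
$$\Phi(L)=\bigl(f_j^{-m}L(f_j^m)\bigr)_{1\le j\le r}.$$
The $j$-th entry of $\Phi(D^i)$ is a polynomial in $m$ with leading term $(f_j'/f_j)^im^i$. By Vandermonde, the determinant $W(m,x)$ with rows $\Phi(1),\dots,\Phi(D^{r-1})$ has degree exactly $\binom r2$ in $m$. This is Reznick's Wronskian, up to normalization.

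We use a standard consequence of the Smith normal form.

$(*)$ *If a matrix of polynomials in $m$ has rank $\rho$, and has rank $\rho-e$ at $m=\mu$, then $(m-\mu)^e$ divides all its minors of size $\rho$.*

**Theorem 1.** $\sum_{\mu\ge1}\delta_\mu\le\binom{r-1}2$.

*Proof.* The matrix defining $W$ has corank at least $\delta_\mu$ at $m=\mu$, and corank $r-1$ at $m=0$. Apply $(*)$. ∎

This is Conjecture 2 of [11]. It also follows from Bol's classical bound on the rank of a planar web [10, Chapter 2], applied to the level curves of the functions $yf_j(x)$; compare [8].

In Theorem 1 a relation uses up one root, whatever its exponent. We now build a determinant in which it uses up at least $\mu h_\mu$ roots.

We work on $\mathbb P^1_{\mathbb K}$, and the twist $(t)$ allows a pole of order $t$ at $\infty$. Put $E=x^2D-mdx$. In the coordinate $y=1/x$, this is $-x^{md}\partial_yx^{-md}$. Let $\mathcal D_k$ be the bundle of operators with basis $1,D,\dots,D^k$ over the affine line and basis $1,E,\dots,E^k$ near $\infty$. Then $\mathcal D_k/\mathcal D_{k-1}\cong\mathcal O(2k)$.

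For $t\ge0$ we fix a basis of $H^0(\mathcal D_k(t))$. For each $i\le k$ and $0\le b\le t+2i$, choose one operator with leading term $x^bD^i$ which is $x^a$, $0\le a\le t$, times a product of $i$ factors from $\{D,xD,E\}$.

The map $\Phi$ sends $\mathcal D_k$ to $\mathcal N_k=\bigoplus_j\mathcal O(kS_j)$. The space $V_{k,t}=H^0(\mathcal N_k(t))$ has dimension $r(t+1)+ks$. As a basis of its $j$-th summand we take $x^a$ for $0\le a\le t$, and $(x-p)^{-l}$ for $p\in S_j$, $1\le l\le k$. With $t$ understood, put
$$\kappa_i=\dim\operatorname{coker}\bigl(\Phi:H^0(\mathcal D_i(t))\to V_{i,t}\bigr).$$

**Proposition 1.** *Let $k\ge r-1$, and let $0\ne Z\in\mathbb C[x]$ have degree $z\le t$. Suppose that $\Phi(H^0(\mathcal D_k(t)))$ contains $Z\cdot V_{r-1,t-z}$. Then*
$$\sum_{\mu\in T(F),\ \mu\ge r}(\mu h_\mu+t-z+1)\ \le\ \sum_{i=0}^{k-1}\kappa_i .\tag{2.1}$$

*Proof.* Write $(a)_l=a(a-1)\cdots(a-l+1)$. In the chosen bases, a column of the matrix of $\Phi$ belonging to an operator of order $i$ has entries of degree at most $i$ in $m$.

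If $f_j$ has a zero of order $\nu$ at $p$, the row belonging to $(x-p)^{-l}$ in the $j$-th summand is divisible by $(m\nu)_l$. Indeed, in a local coordinate with $f_j=y^\nu$ we have $f_j^{-m}\partial_y^if_j^m=(m\nu)_iy^{-i}$. Removing these factors gives $\Phi=\Lambda(m)A(m)$ with $\Lambda$ diagonal. The entries of $A$ have degree at most $i-l$, where $l=0$ for the rows belonging to the $x^a$.

Let $\rho_i$ be the rank of $\Phi$ on $H^0(\mathcal D_i(t))$. Choose $\rho_k$ independent columns greedily by increasing order, and then choose rows giving a nonzero minor of $A$. For each $i<k$, exactly $\rho_k-\rho_i$ of the chosen columns have order greater than $i$. At least $\rho_k-\dim V_{i,t}$ of the chosen rows have $l>i$. So the minor has degree at most
$$\sum_{i<k}(\dim V_{i,t}-\rho_i)=\sum_{i<k}\kappa_i.$$
By $(*)$, it remains to show that the rank of $A$ falls by at least $\mu h_\mu+t-z+1$ at each $\mu\in T(F)$ with $\mu\ge r$.

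Define $R(v)=\sum_{j\in I}c_jf_j^\mu v_j$ from the relation for $\mu$. Let $Y$ be the limit of the column space of $A(m)$ as $m\to\mu$. It has dimension $\rho_k$ and contains the columns of $A(\mu)$, which are killed by $R\Lambda(\mu)$.

Since $\mu\ge r$, the map $\Lambda(\mu)$ is invertible on $V_{r-1,t}$. By hypothesis, $Y$ therefore contains the inverse image of $Z\cdot V_{r-1,t-z}$ in $V_{r-1,t}$. (These spaces are now taken over $\mathbb C$.) Thus the rank falls by at least $\dim R(V_{r-1,t-z})$.

Finally, consider the sheaf map
$$R:\bigoplus_{j\in I}\mathcal O((r-1)S_j)\to\mathcal O(\mu d).$$
Its image is a line bundle of degree at least $\mu h_\mu$. Its kernel has rank $|I|-1$ and contains the global sections $(c_jf_j^{-\mu}D^if_j^\mu)_{j\in I}$ for $0\le i\le|I|-2$. These are generically independent, because any $|I|-1$ of the powers are independent. So every nonnegative twist of the kernel has $H^1=0$. Hence $\dim R(V_{r-1,t-z})\ge\mu h_\mu+t-z+1$. ∎

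## 3. Can a ticket be nearly full?

Let $\mathcal I_k$ and $\mathcal K_k$ be the image and kernel of $\Phi:\mathcal D_k\to\mathcal N_k$.

At a point $p\in\mathbb P^1(\mathbb K)$, use the coordinate $y=x-p$. At $\infty$, use $y=1/x$ and replace $f_j$ by $y^df_j(1/y)$. Write $\partial=\partial_y$ and $\mathcal O=\mathbb K[[y]]$. Up to a constant factor,
$$f_j^m=y^{m\nu_j}\phi_j,\qquad \nu_j=\operatorname{ord}_pf_j,\qquad \phi_j\in1+y\mathcal O .$$

A *group* is the set of all indices sharing a value of $\nu_j$. Let $q_p$ be the number of groups, and $s_p$ the number of $j$ with $\nu_j>0$. Within a group the $\phi_j$ are independent, since $W\ne0$. Let $\alpha_p$ be the largest order of a nonzero combination of the $\phi_j$ from a single group.

The span of the $f_j^m$ then has an *adapted basis* $\psi_l=y^{e_l}\cdot(\text{unit})$. The exponents $e_l=m\nu+a$ are distinct, with $0\le a\le\alpha_p$.

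### a. Orders of vanishing

For a finite set $C\subset y\mathbb C[[y]]$, put
$$\omega(C)=\sum_{e\ge1}\bigl(|C|-\#\{\text{classes of }C\bmod y^e\}\bigr).$$

**Lemma 1.** *A nontrivial combination $\phi=\sum_{g\in C}c_g\exp(mg)$, with $c_g\in\mathbb K$, has order at most $\omega(C)$ in $y$.*

*Proof.* The possible orders are determined by ranks of matrices over $\mathbb C[m]$, so we may take $c_g\in\mathbb C[m]$. Call $b-ea$ the *$e$-weight* of $m^ay^b$. We prove the following by descending induction on $e$: if $C\subset y^e\mathbb C[[y]]$, then $\phi\neq0$ and some monomial of least $e$-weight in $\phi$ has $b\le\omega(C)$. This is clear for $|C|=1$.

Split $C$ into its classes $C_1,\dots,C_q$ modulo $y^{e+1}$, so that
$$\omega(C)=\sum\omega(C_l)+e(q-1).$$
Choose $g_l=a_ly^e+\cdots$ in $C_l$, and write $\phi=\sum\exp(mg_l)\phi^{(l)}$. The $a_l$ are distinct. The induction hypothesis, with $e+1$, applies to each $\phi^{(l)}$ whose coefficients are not all zero. Since
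$$(e+1)(b-ea)=e\bigl(b-(e+1)a\bigr)+b,$$
*every* monomial of least $e$-weight in $\phi^{(l)}$ has $b\le\omega(C_l)$.

Keep the summands of least $e$-weight. Their initial parts add up to
$$m^{a_0}y^{b_0}\sum P_l(\zeta)\exp(a_l\zeta),\qquad \zeta=my^e,$$
where $0\le b_0<e$ and the $P_l$ are nonzero polynomials with $b_0+e\deg P_l\le\omega(C_l)$. The last sum is a nonzero solution of a constant-coefficient equation of order $\sum(\deg P_l+1)$. It vanishes at $\zeta=0$ to smaller order than this. So its first term gives a monomial with $b\le\sum\omega(C_l)+e(q-1)$. ∎

**Lemma 2.** *For $r\ge4$, with an absolute implied constant,*
$$\sum_{p\in\mathbb P^1(\mathbb C)}\max(0,\alpha_p-r^{3/2})=O(r^{3/2}d).$$

*Proof.* Say that $i$ and $j$ are *$e$-close* at $p$ if $\nu_i=\nu_j$ and $f_i/f_j$ is constant modulo $y^e$. This is an equivalence relation. Let $n_e(p)$ count the indices that are $e$-close to some other index. Put $u=\lfloor\sqrt r\rfloor$. By Lemma 1,
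$$\alpha_p\le\sum_{e\ge1}n_e(p)\le r^{3/2}+\sum_{e>u}n_e(p).$$

Let $G$ be a set of $u$ indices. Its forms span a space of some dimension $b\le u$, whose Wronskian has $b(d-b+1)\le ud$ zeros on $\mathbb P^1$. If $G$ contains an $e$-close pair at $p$, that Wronskian vanishes at $p$ to order at least $e-u+1$. So there are at most $ud$ pairs $(p,e)$ with $e>u$ for which $G$ contains an $e$-close pair at $p$.

Now choose $G$ uniformly at random. Given $(p,e)$, fix $M$ disjoint $e$-close pairs, where $n_e(p)/3\le M\le r/2$. The expected number of them inside $G$ is
$$\beta=M\frac{u(u-1)}{r(r-1)}\le\frac12.$$
These events are pairwise negatively correlated. So at least one occurs with probability at least $\beta-\beta^2/2\ge c\,n_e(p)/r$, for an absolute constant $c>0$. Taking expectations gives $\sum_p\sum_{e>u}n_e(p)=O(rud)$. ∎

### b. The image of $\Phi$

**Lemma 3.** *Locally at $p$ we have $y^{\alpha_p}\mathcal N_{r-1}\subset\mathcal I_{2r}$. If $k\ge q_p(\alpha_p+1)+r$, then $\mathcal N_{r-1}\subset\mathcal I_k$ at $p$.*

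*Proof.* Since $(y\partial)^i\psi_l\equiv e_l^i\psi_l$ modulo $y\psi_l\mathcal O$, Vandermonde shows that an operator of order less than $r$ can send the $\psi_l$ to arbitrary elements of $\psi_l\mathcal O$. Hence $y^{\alpha_p}\mathcal O^r\subset\mathcal I_{r-1}$.

Next, fix a group $\nu$ and $0\le a\le\alpha_p$. Put
$$L=y^{-a}\prod(y\partial-m\nu'-a'),$$
the product being over all groups $\nu'$ and all $0\le a'\le a$ with $(\nu',a')\ne(\nu,a)$. The family has no common zero, so $\nu'=0$ occurs and the product contains $y^a\partial^a$. Thus $L$ has regular coefficients.

The vector $\Phi(L)$ is regular. Modulo $y$, it is a nonzero multiple of the vector whose $j$-th entry is the coefficient of $y^a$ in $\phi_j$ if $\nu_j=\nu$, and $0$ otherwise. These vectors span $\mathbb K^r$, by the definition of $\alpha_p$. Nakayama's lemma gives $\mathcal O^r\subset\mathcal I_{q_p(\alpha_p+1)}$.

Finally, if $\nu_j>0$, then $\partial^i(y^bf_j^m)$ is a unit times $y^{b-i}f_j^m$. Composing the operators above with $\partial^i$ for $i<r$ proves both assertions. ∎

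**Lemma 4.** *Let $\lambda$ be the length of $\mathcal N_r/\mathcal I_r$. Then $\lambda\le r^2d$. If $t\ge r^2d-\lambda$ and $i\ge r$, then $\Phi$ maps $H^0(\mathcal D_i(t))$ onto $H^0(\mathcal I_i(t))$, and $\kappa_i\le\lambda$.*

*Proof.* The sheaf $\mathcal I_r$ has rank $r$ and is globally generated. Its degree $rs-\lambda$ is therefore nonnegative, and $\lambda\le r^2d$.

The line bundle $\mathcal K_r$ has degree $r(r+1)-rs+\lambda\ge-t$. Choose a nonzero section $L_0$ of $\mathcal K_r(t)$. The sections $L_0,DL_0,\dots,D^{i-r}L_0$ generate $\mathcal K_i(t)$ generically. So $H^1(\mathcal K_i(t))=0$, which gives surjectivity. It also shows that $\kappa_i$ is at most the length of $\mathcal N_i/\mathcal I_i$.

We show that this length does not increase with $i$. At $p$, the quotient $\mathcal N_i/\mathcal N_{i-1}$ has length $s_p$. The length of $\mathcal I_i/\mathcal I_{i-1}$ is the least order $e$ of the coefficient of $\partial^i$ in a local section $L$ of $\mathcal K_i$. So we must show that $e\ge s_p$.

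Write the initial part of $L$ as $y^{-w}b(y\partial)$, where $b\ne0$, $\deg b\le i$ and $w\ge i-e$. Since $L$ preserves $\mathcal O$, the polynomial $b$ vanishes at $0,\dots,w-1$. It also vanishes at the $s_p$ non-integral exponents $e_l$. Hence $w+s_p\le i$, and $e\ge s_p$. ∎

### c. The main theorem

**Theorem 2.** *There is an absolute constant $r_0$ such that every family of $r\ge r_0$ pairwise non-proportional polynomials over $\mathbb C$ satisfies*
$$|T(F)|\le\tfrac5{12}r^2 .$$

*Proof.* Suppose that there are counterexamples $F_0$ of arbitrarily large size. Put $\gamma=0.416$ and $X=|F_0|^{7/4}$. For a subfamily $G$, let $T^*(G)$ be the set of elements of $T(G)$ exceeding $X$. Once $|F_0|$ is large, $|T^*(F_0)|>\gamma|F_0|^2$.

Let $F$ be a minimal subfamily with $|T^*(F)|>\gamma|F|^2$, and cancel its common factor. All notation now refers to $F$. Put $N=|T^*(F)|$. By (1.1), $r^2>X\ge r^{7/4}$, so $r\to\infty$. The estimates below are uniform in $d$.

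*Step 1. If $\mu\in T(F)$ and $\mu\ge r^2/25$, then $h_\mu=(1-o(1))d$.*

Fix $p\in\mathbb C$. Put $b_p=\lfloor\alpha_p/X\rfloor$ and $J_\tau=\{j:\nu_j\le\tau\}$. We claim that at most $\binom{|J_{\tau+b_p}|}2$ exponents $\mu>X$ have a relation involving an index in $J_\tau$.

For a group $C\subset J_{\tau+b_p}$, the Wronskian of its $\phi_j$ has a leading coefficient in $y$. This is a nonzero polynomial in $m$ of degree at most $\binom{|C|}2$. Exclude its roots. At any other $\mu$, the orders occurring in the span of these $\phi_j$ are the generic ones, since they can only increase under specialization and their sum is unchanged. For each pair of adapted basis elements from different groups in $J_{\tau+b_p}$, also exclude the value of $m$ at which their exponents agree. We have excluded at most $\binom{|J_{\tau+b_p}|}2$ values.

Take any other $\mu>X$, and a combination of the $f_j^\mu$ involving $J_\tau$. Its part supported on $J_{\tau+b_p}$ has order at most $\mu\tau+\alpha_p$. The remaining terms have order at least $\mu(\tau+b_p+1)$, which is larger. So the combination is nonzero, and the claim follows.

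The set $J_0$ is nonempty. By minimality of $F$, deleting $J_\tau$ removes more than $\gamma|J_\tau|(2r-|J_\tau|)$ elements from $T^*(F)$. Hence
$$|J_{\tau+b_p}|^2>2\gamma|J_\tau|(2r-|J_\tau|).$$
As long as $|J_\tau|\le4r/5$, this gives $|J_{\tau+b_p}|>1.1\,|J_\tau|$. So more than $4r/5$ indices have $\nu_j=O(b_p\log r)$.

By (1.1), the relation for $\mu\ge r^2/25$ has more than $r/5$ terms, so it contains such an index. Lemma 2 gives $\sum_pb_p=O(r^{3/2}d/X)$. Therefore
$$d-h_\mu=O(r^{-1/4}d\log r).$$

*Step 2. The hypothesis of Proposition 1.*

Put $k=\lceil0.084r^2\rceil+2r$, so that $\binom r2-N\le k-2r$. Call $p$ *exceptional* if $q_p(\alpha_p+1)>k-r$.

A point $p\in\mathbb K\setminus\mathbb C$ is not exceptional. There $q_p=1$ and $\alpha_p\le r-1+\operatorname{ord}_pW$. The minimal polynomial of $p$ involves $m$, and $W$ also has the $N$ factors $m-\mu$. Hence $\operatorname{ord}_pW\le\binom r2-N$. The point $\infty$ is not exceptional either, since $q_\infty=1$ and $\alpha_\infty=r-1$.

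Let $Z=\prod(x-p)^{\alpha_p}$, over the exceptional points. By Lemma 2, those with $\alpha_p\ge2r^{3/2}$ contribute $O(r^{3/2}d)$ to $z=\deg Z$. At each of the others, $q_p\gg\sqrt r$, and so $\sum_j\nu_j\ge\binom{q_p}2\gg r$. There are only $O(d)$ such points. Thus $z=O(r^{3/2}d)$.

Take $t=r^2d-\lambda+z$. By Lemmas 3 and 4, the image of $H^0(\mathcal D_k(t))$ contains $Z\cdot V_{r-1,t-z}$.

*Step 3. The count.*

For $i<r$, the map $\Phi$ is injective on $H^0(\mathcal D_i(t))$ because $W\neq0$. So $\kappa_i\le(r-1-i)(t+1)+is$. For $i\ge r$ we have $\kappa_i\le\lambda$. Now (2.1) gives
$$\begin{aligned}
\sum_{\mu\in T^*(F)}\mu h_\mu&\le\Bigl(\tbinom r2-N\Bigr)(t+1)+k\lambda+Nz+r^3d\\
&\le k(r^2d+z+1)+Nz+r^3d\ =\ (0.084+o(1))\,r^4d .
\end{aligned}$$
But the $N$ exponents are distinct positive integers. By Step 1, the left side is at least
$$\Bigl(\frac{\gamma^2}2-\frac1{1250}-o(1)\Bigr)r^4d=(0.085728-o(1))\,r^4d .$$
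This is a contradiction. ∎

**Example 1 (Part Two).** For large $r$, Theorem 2 shows that no family of polynomials comes close to the ticket of the trinomial roots. At least a sixth of their exponents, asymptotically, must be lost.

## 4. Two classes with much shorter tickets

In this section we verify the hypothesis of Proposition 1 with $Z=1$ and much smaller $k$ and $t$. We use the elementary inequality
$$\tfrac12|T(F)|^2\le\tfrac12r^2+\sum_{\mu\in T(F),\ \mu\ge r}\mu .\tag{4.1}$$

### a. Pairwise coprime forms

**Theorem 3.** *If the $f_j$ are pairwise coprime forms of degree $d$, in any number of variables, then $|T(F)|\le2d^{1/2}r^{3/2}$.*

*Proof.* Take $k=(r-1)d$ and $t=rd$. Let $a(x)$ have degree less than $s$. If $f_j$ has a zero of order $\nu$ at $p$, the coefficient of $(x-p)^{-l}$ in $\Phi(aD^l)_j$ is $a(p)(m\nu)_l$. Each $p$ belongs to only one $S_j$. By descending induction on $l$, all polar parts in $V_{i,t}$ are therefore attained, both for generic $m$ and for $m=-1$. In particular, $\kappa_i\le r(t+1)$ for every $i$.

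We show that $\Phi$ is onto $V_{k,t}$ at $m=-1$, and hence for generic $m$. It remains to reach a vector $v$ of polynomials of degree at most $t$. By the Chinese remainder theorem, we may subtract the image of an operator of order $0$ and assume that $v_j=f_jb_j$ with $\deg b_j\le k$.

Put $\Pi=\prod f_j$. The polynomials $\Pi/f_j$ are linearly independent and have degree $k$. Choose an endomorphism of $H^0(\mathcal O(k))$ sending each $\Pi/f_j$ to $b_j$. The Wronskian of $H^0(\mathcal O(k))$ has no zeros on $\mathbb P^1$. So this endomorphism is given by an everywhere regular differential operator $L'$ on $\mathcal O(k)$, of order at most $k$. Then $L=L'\circ\Pi$ lies in $H^0(\mathcal D_k(t))$ at $m=-1$, and $\Phi(L)=v$.

Here $h_\mu=d$. So (2.1) gives $d\sum_{\mu\ge r}\mu\le kr(t+1)\le r^3d^2$, the sum being over the ticket. Now apply (4.1). ∎

### b. Cube-free pencils

A family of binary forms has *cube-free pencils* if no $f_i-cf_j$, with $i\ne j$ and $c\in\mathbb C^*$, is divisible by the cube of a linear form. This is automatic for quadratics.

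**Lemma 5.** *Let $L\ne0$ be a combination of operators $\zeta^a\partial_\zeta^b$ with $a+b\le w$ and $a+b\equiv w\pmod 2$. If $L$ kills $\exp(a_j\zeta^2)$ for $n$ distinct numbers $a_j$, then $w\ge2n-1$.*

*Proof.* Suppose that $w\le2n-2$. Replacing $L$ by $\zeta L$ if necessary, assume that $w$ is even. The adjoint satisfies $L^*\exp(-\beta\zeta^2)=P(\zeta)\exp(-\beta\zeta^2)$, where $P$ is even and has degree at most $2n-2$.

For large real $\beta$, integration by parts gives
$$\int_{\mathbb R}P(\zeta)\exp((a_j-\beta)\zeta^2)\,d\zeta=0 .$$
This integral is $(\beta-a_j)^{-1/2}Q\bigl((\beta-a_j)^{-1}\bigr)$. Here $Q$ is independent of $j$, has degree less than $n$, and has coefficients that are nonzero multiples of those of $P$. Hence $P=0$. So $L^*$ kills infinitely many independent functions, which is impossible. ∎

**Theorem 4.** *A family of binary forms of degree $d$ with cube-free pencils has $|T(F)|\le7d^{1/2}r^{3/2}$. If the forms are also pairwise coprime, then $|T(F)|\le7r^{3/2}$. Every family of quadratic forms, in any number of variables, has $|T(F)|\le9r^{3/2}$.*

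*Proof.* Take $k=3r$ and $t=2rd$. Let $s_p'$ be the number of forms with a simple zero at $p$, and put
$$\ell_p=\binom{s_p}2+\binom{s_p'}2.$$
By hypothesis, two forms can vanish at $p$ to the same positive order only if that order is $1$. Their ratio is then unramified at $p$.

*Step 1. The image of $\Phi$ lies in a subspace $V'\subset V_{k,t}$ of codimension $\sum_p\ell_p$ which contains $V_{r-1,t}$.*

Consider the $s_p$ forms vanishing at $p$. Their adapted basis has exponents $e_l=m\nu+a_l$. The $a_l$ are $0,\dots,s_p'-1$ for the simple zeros, and $0$ for the others.

Use the local coordinates $L\psi_l/\psi_l$. The corresponding part of $\mathcal N_k$ is then $\bigoplus y^{-k-a_l}\mathcal O$. The operator $\partial^i$ gives the vector with entries $y^{-i}\bigl((e_l)_i+O(y)\bigr)$.

The square matrix $((e_l)_i)$, for $k-s_p<i\le k$, is invertible because the $e_l$ are distinct non-integers. So the projection of $\mathcal I_k$ to these coordinates is spanned by the vectors with $k-s_p<i\le k$. It has colength $\binom{s_p}2+\sum a_l=\ell_p$. It contains $y^{-k+s_p-1}\mathcal O^{s_p}$, and hence the corresponding part of $\mathcal N_{r-1}$.

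These conditions involve only polar parts, so they are independent for different $p$. They define $V'$.

*Step 2. The limit $m\to\infty$.*

Put $\hbar=1/m$, and multiply each basis operator of order $i$ by $\hbar^i$. It becomes a polynomial in $x$, $\hbar D$ and $\hbar$. Its *symbol* is obtained by setting $\hbar D=\xi$ and $\hbar=0$.

Substitute $\xi=d/(x-w)$. The symbols of $\hbar D$, $\hbar xD$ and $\hbar E$ become $d/(x-w)$ times $1$, $x$ and $xw$. A dimension count shows that the symbols of our basis form a basis of $H^0(\mathcal L)$. Here $\mathcal L=k\{w=x\}+t\{x=\infty\}$ has bidegree $(k+t,k)$ on $\mathbb P^1\times\mathbb P^1$.

At $\hbar=0$, the map $\Phi$ is restriction to the graphs
$$\Gamma_j:\quad w=x-d\,f_j/f_j' .$$
The graph $\Gamma_j$ has bidegree $(|S_j|-1,1)$ and meets the diagonal transversally over $S_j$. Put $\Gamma=\sum\Gamma_j$. Both degrees of $\mathcal L-2\Gamma$ are nonnegative, so $H^1(\mathcal L-\Gamma)=0$. At $\hbar=0$, therefore, $\Phi$ has kernel $H^0(\mathcal L-\Gamma)$ and corank at most $\sum_{i<j}\Gamma_i\cdot\Gamma_j$.

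Two graphs through a point $(p,p)$ have intersection number $1$ there if $\nu_i\ne\nu_j$, and $2$ otherwise. So the diagonal contributes $\sum_p\ell_p$. Off the diagonal, all intersections are transversal, because the pencils are cube-free. If $n_P$ graphs pass through such a point $P$, it contributes $\binom{n_P}2$.

*Step 3. The points off the diagonal do not contribute for generic $m$.*

The limit of the generic kernel consists of symbols of operators $L$, polynomial in $\hbar$, which kill all the $f_j^m$. Let $P$ be given by $x=p$, $\xi=\xi_0$. Conjugate $L$ by $\exp(\xi_0(x-p)/\hbar)$, and put $x-p=\epsilon\zeta$ and $\hbar=\epsilon^2$.

The functions belonging to the graphs through $P$ become $\exp(a_j\zeta^2+O(\epsilon))$, with distinct $a_j$. The operator $\hbar D-\xi_0$ becomes $\epsilon\partial_\zeta$. Applying Lemma 5 to the lowest term of $L$ in $\epsilon$ shows that the symbol of $L$ has multiplicity at least $2n_P-1$ at $P$. So the corresponding section of $\mathcal L-\Gamma$ has multiplicity at least $n_P-1$ at each $P$.

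These $\sum_P\binom{n_P}2$ conditions are independent, by the classical argument for adjoint curves. Remove $\Gamma_1,\dots,\Gamma_r$ in turn. At the $j$-th step, the remaining multiplicity at $P\in\Gamma_j$ is the number of $\Gamma_i$ with $i>j$ through $P$. The sum of these multiplicities is at most
$$\Gamma_j\cdot\sum_{i>j}\Gamma_i\ \le\ \Gamma_j\cdot\Bigl(\mathcal L-\Gamma-\sum_{i<j}\Gamma_i\Bigr).$$
Thus $H^1$ vanishes on $\Gamma_j$ at each step. At the end we are left with $H^1(\mathcal L-2\Gamma)=0$.

The generic kernel is therefore smaller than the kernel at $\hbar=0$ by at least $\sum_P\binom{n_P}2$ dimensions. This gives $\kappa_k\le\sum_p\ell_p$. By Step 1, the image of $\Phi$ equals $V'$ and contains $V_{r-1,t}$.

Proposition 1 now gives
$$\sum_{\mu\in T(F),\ \mu\ge r}\mu h_\mu\le k\dim V_{k,t}\le18r^3d .$$
Use (4.1), with $h_\mu\ge1$ in general and $h_\mu=d$ in the coprime case. We get $|T(F)|^2\le37dr^3$ and $|T(F)|^2\le37r^3$ respectively. For quadratic forms, restrict to a general line and take $d=2$. ∎

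## 5. Further remarks and open questions

Although tickets are short compared with $\binom{r-1}2$, their shape is unrestricted when $r$ is free. The next statement is Conjecture 1 of [11].

**Theorem 5.** *Every finite set of positive integers is a ticket.*

*Proof.* Harris, Mazur and Pandharipande [5] proved that, for fixed $\mu$ and all large $n$, every smooth complex hypersurface of degree $\mu$ in $\mathbb P^n$ is unirational. So for some $n\ge2$ there are forms $f_0,\dots,f_n$ of equal degree whose ideal of relations is generated by $\sum t_j^\mu$.

A nonzero diagonal form is either irreducible or a product of linear forms involving at most two variables. So it can be divisible by $\sum t_j^\mu$ only if it has degree $\mu$. Hence the $f_j$ are pairwise non-proportional, and their ticket is $\{\mu\}$.

For a finite set, take the union of such families in disjoint sets of variables. Replace the variables by suitable powers to equalize the degrees. The empty set is the ticket of $\{x,y\}$. ∎

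Reznick asked whether $|T(F)|$ can be of order $r^2$, and whether it is always $O(r)$. Theorem 4 answers the first question negatively for quadratic forms, and Theorem 3 does so for pairwise coprime forms of degree $o(r)$. For arbitrary families both questions remain open. We have not computed $r_0$ in Theorem 2, and we do not expect $\frac5{12}$ to be optimal.

The proof of Theorem 4 stops at points where many of the curves $\Gamma_j$ meet and some of them are tangent. Lemma 5 does not supply enough conditions there. Does the hypothesis of Proposition 1 nevertheless always hold with $k=O(r)$ and $t=O(rd)$? If so, the bound $O(d^{1/2}r^{3/2})$ would hold for every family.
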